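\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\setlist[enumerate]{itemsep=3pt,topsep=3pt,leftmargin=*,label=(\arabic*)}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Del}{\mathbf{\Delta}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}
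\newcommand{\rt}{\longrightarrow}
\newcommand{\lt}{\longleftarrow}
\newcommand{\un}{\backslash}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Gr}{{\textstyle\int}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{On fundamental localizers for strict higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grothendieck conjectured, and Cisinski proved, that the weak homotopy equivalences between small categories form the smallest class of functors for which Quillen's Theorem A holds. We prove the corresponding statement for strict $n$-categories, for every finite $n$, and show that their fundamental localizers are in bijection with those of ordinary categories. This extends work of Chiche from $n=2$ to all finite dimensions. For $n=\omega$ we obtain the same results among the localizers that are closed under filtered colimits. The proof uses an inductive form of unstraightening to trade one categorical direction at a time for a simplicial one.
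\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Quillen's Theorem A asserts that a functor $u\colon A\rt B$ induces a homotopy equivalence of classifying spaces as soon as all slices $b\un A$ are contractible \cite{qui73}. In \emph{Pursuing Stacks} \cite{gro83}, Grothendieck observed that a large part of the homotopy theory of categories rests on this theorem alone. He therefore turned it into an axiom. A \emph{fundamental localizer} is a weakly saturated class of functors that regards categories with an initial object as contractible and satisfies a relative form of Theorem A. The maps inverted by a homology theory give an example.

Grothendieck conjectured that the weak homotopy equivalences form the smallest such class, and this was proven by Cisinski \cite{cis04,cis06}. The result characterizes the homotopy theory of spaces in purely categorical terms. It also provides a recognition principle: an invariant of categories depends only on the classifying space once it satisfies Theorem A.

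\medskip

Our goal is to establish these results for strict $n$-categories. Extending the homotopy theory of categories to this setting is a programme of Ara and Maltsiniotis \cite{am14}. Its weak equivalences are the \emph{Thomason equivalences}, the $n$-functors inducing a weak equivalence on nerves. Theorems A and B of Quillen hold for them \cite{am18,ara19}, they present the homotopy category of spaces \cite{gag18}, and they were recently shown to be part of a model structure \cite{oai26}. The analogue of Cisinski's theorem was proven by Chiche for $n=2$ \cite{chi15}. To our knowledge it has remained open for all $n\geq 3$.

To state it, recall that a functor $A\rt B$ between strict $n$-categories has \emph{lax} slices $b\un A$, which are again $n$-categories. The role of initial objects is played by \emph{lax initial} objects. These are objects $z$ such that each $A(z,a)$ has a lax terminal object, and so on alternately. With these substitutions, Grothendieck's axioms make sense for classes of $n$-functors (Definition \ref{def:localizer}). If only the absolute form of Theorem A is imposed, one speaks of a \emph{weak} fundamental localizer.

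\begin{introtheorem}[Theorem \ref{thm:finite}]\label{intro:A}
Let $1\leq n<\omega$.
\begin{enumerate}
\item The Thomason equivalences form the smallest fundamental localizer of $\Cat_n$, and even the smallest weak one.
\item Restriction to $1$-categories is a bijection between the fundamental localizers of $\Cat_n$ and those of $\Cat_1$. For corresponding localizers, the inclusion $\Cat_1\rt\Cat_n$ induces an equivalence of Dwyer--Kan localizations.
\end{enumerate}
\end{introtheorem}

It is known that every strict $n$-category is connected to a $1$-category by Thomason equivalences \cite{gag18}. The difficulty in Theorem \ref{intro:A} is to find such a connection using maps that belong to \emph{every} localizer, that is, maps which can be recognized from the axioms alone. For $n=2$, Chiche uses lax functors and their strictification.

We rely instead on the idea behind Nuiten's proof of straightening for $(\infty,d)$-categories \cite{nui21}. There, a diagram indexed by a higher category $C$ is encoded in two ways: as a \emph{Segal copresheaf}, which is a simplicial object recording the action of $C$, and as a cocartesian fibration over $C$. One passes from the first to the second by treating one categorical direction at a time. Each step replaces an arrow by an arrow of the base followed by a fibrewise arrow, and the variance alternates between the steps.

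We carry out this procedure for strict diagrams and apply it to the Segal objects encoding the representable modules of an $n$-category $C$. The outcome is a span
$$
C\lt \Gr^{\Del}X_\bullet\rt \Gr^{\Del}C_\bullet,
$$
where $C_\bullet$ is the simplicial $(n-1)$-category of composable strings of arrows in $C$ and $\int$ denotes unstraightening. The same alternating recursion produces the lax initial objects needed to apply Theorem A to both legs. Iterating the span gives our main technical result.

\begin{introtheorem}[Theorem \ref{thm:reduction}]\label{intro:B}
Let $1\leq n<\omega$ and let $\Phi_nC$ be the category of elements of the $n$-fold nerve of an $n$-category $C$. There is a natural zigzag of strict functors between $C$ and $\Phi_nC$, all of which belong to every weak fundamental localizer of $\Cat_n$.
\end{introtheorem}

For $n=\omega$ the iteration does not terminate. Let us call a localizer \emph{continuous} if it is closed under filtered colimits. In finite dimensions every fundamental localizer has this property (Corollary \ref{cor:properties}).

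\begin{introtheorem}[Theorem \ref{thm:omega}]\label{intro:C}
Both parts of Theorem \ref{intro:A} hold for $n=\omega$, provided that one considers only continuous localizers of $\Cat_\omega$.
\end{introtheorem}

We do not know whether continuity follows from the other axioms when $n=\omega$.

\medskip

Several of our ingredients have antecedents. Grothendieck constructions for strict higher categories appear in work of Buckley \cite{buc14} in dimension $2$, and of Warren \cite{war11} and Ara--Guetta \cite{ag25} in dimension $\omega$. The weak $\omega$-categorical version is due to Loubaton \cite{lou24}. Theorem \ref{thm:hocolim} below is the homotopy colimit theorem of Thomason \cite{tho79} when $n=1$ and of Cegarra \cite{ceg11} when $n=2$; its proof adapts the bisimplicial argument of Quillen \cite{qui73}. The fact that Thomason equivalences satisfy the relative Theorem A is due to Ara and Maltsiniotis \cite{am18}. We obtain it again along the way, since we need it for all localizers. Apart from standard simplicial homotopy theory, the proofs use only Cisinski's theorem for $1$-categories.

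\subsection*{Outline}
\emph{Section} \ref{sec:groth} constructs the unstraightening of strict modules and studies transport to its fibres (Proposition \ref{prop:transport}). \emph{Section} \ref{sec:reduction} introduces fundamental localizers and proves Theorem \ref{intro:B}, which shows that a localizer is determined by its restriction to $1$-categories. \emph{Section} \ref{sec:hocolim} compares the homotopy type of an unstraightening with that of the corresponding Segal copresheaf. In \emph{Section} \ref{sec:classification} we use this to extend localizers from $\Cat_1$ to $\Cat_n$, and deduce Theorems \ref{intro:A} and \ref{intro:C}.

\subsection*{Conventions and notation}
All higher categories are small and strict, and all functors between them are strict. For $0\leq n\leq\omega$ we view the category $\Cat_n$ of $n$-categories as a full subcategory of $\Cat_\omega$. An $\omega$-category $C$ is a category enriched in $(\Cat_\omega,\times)$, with homs $C(c,d)$. We write $C_{\leq k}\subseteq C$ for the $k$-category of cells of dimension at most $k$, and $\ast$ for the terminal object.

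In formulas, $\circ$ always denotes composition along objects, and cells of lower dimension stand for their iterated identities. The word \emph{dually} refers to reversing the cells in all dimensions, which exchanges left and right modules.

\section{Unstraightening strict modules}\label{sec:groth}
In this section we describe the Grothendieck construction by a recursion on homs. We then use the same recursion to find lax initial objects in certain slices.

\subsection{The construction}
\begin{definition}
A \emph{left module} $G$ over an $\omega$-category $C$ consists of $\omega$-categories $G(c)$, one for each object $c$, and associative and unital action functors
$$
C(c,d)\times G(c)\rt G(d),\qquad (f,x)\longmapsto fx.
$$
A \emph{right module} $F$ has actions $F(d)\times C(c,d)\rt F(c)$, written $(\eta,f)\mapsto \eta f$. We write $\ul{T}$ for the constant module with value $T$.

Let $\LL$ be the category of pairs $(C,G)$ with $G$ a left $C$-module. A morphism $(C,G)\rt(C',G')$ is a functor $u\colon C\rt C'$ together with a map of modules $G\rt u^*G'$. The category $\RR$ is defined in the same way using right modules.
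\end{definition}

Limits in $\LL$ and $\RR$ are computed by taking the limit of the bases and the limits of the values.

\begin{construction}\label{con:homs}
Let $G$ be a left $C$-module and let $x\in G(c)$ and $y\in G(d)$ be objects. Restricting $G(d)(-,y)$ along the functor $C(c,d)\rt G(d)$, $f\mapsto fx$, gives a \emph{right} $C(c,d)$-module
$$
G_{x,y}(f)=G(d)(fx,y).
$$
The pairs $(C(c,d),G_{x,y})$ are the hom-objects of a category enriched in $(\RR,\times)$, whose objects are the pairs $(c,x)$. For $z\in G(e)$, composition covers the composition of $C$ and is given by
\begin{equation}\label{eq:composition}
G_{y,z}(g)\times G_{x,y}(f)\rt G_{x,z}(gf),\qquad (\phi',\phi)\longmapsto \phi'\circ g\phi.
\end{equation}
To see that this is a map of modules, take cells $\alpha$ of $C(c,d)(f',f)$ and $\beta$ of $C(d,e)(g',g)$. Since the action is a functor of two variables, we have $\beta y\circ g'\phi=g\phi\circ\beta fx$, and therefore
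$$
(\phi'\circ\beta y)\circ g'(\phi\circ\alpha x)=\phi'\circ g\phi\circ\beta fx\circ g'\alpha x=(\phi'\circ g\phi)\circ(\beta\alpha)x.
$$
Both ways of composing three cells give $\phi''\circ h\phi'\circ hg\phi$, and the units are the pairs $(1_c,1_x)$.

Dually, a right $C$-module $F$ determines a category enriched in $(\LL,\times)$. For $\xi\in F(c)$ and $\eta\in F(d)$, its hom-object is given by the \emph{left} $C(c,d)$-module
$$
F_{\xi,\eta}(f)=F(c)(\xi,\eta f),
$$
and composition sends $(\psi',\psi)$ to $\psi'f\circ\psi$. Both constructions are functorial and preserve limits.
\end{construction}

\begin{proposition}\label{prop:groth}
There are functors $\LL\rt\Cat_\omega$ and $\RR\rt\Cat_\omega$, denoted $(C,G)\mapsto\int_CG$ and $(C,F)\mapsto\int^CF$, whose values have as objects the pairs $(c,x)$, resp.\ $(c,\xi)$, and as homs
\begin{equation}\label{eq:recursion}
\begin{aligned}
\big(\Gr_CG\big)\big((c,x),(d,y)\big)&=\Gr^{C(c,d)}G_{x,y},\\
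\big(\Gr^CF\big)\big((c,\xi),(d,\eta)\big)&=\Gr_{C(c,d)}F_{\xi,\eta},
\end{aligned}
\end{equation}
with composition induced by Construction \ref{con:homs}. Both functors have the following properties:
\begin{enumerate}
\item They preserve finite limits.
\item They send $(C,\ul{\ast})$ to $C$ and $(\ast,T)$ to $T$.
\item If the base and the values of a module are $n$-categories, then so is its image.
\end{enumerate}
\end{proposition}
\begin{proof}
We define functors $L_k\colon\LL\rt\Cat_k$ and $R_k\colon\RR\rt\Cat_k$ preserving finite limits, by induction on $k$. For $k=0$, take the set of pairs. Since $R_k$ preserves finite products, it can be applied to the hom-objects of the $\RR$-enriched category of Construction \ref{con:homs}. This yields a $(k+1)$-category $L_{k+1}(C,G)$, and $R_{k+1}$ is obtained from $L_k$ in the same way. The new functors again preserve finite limits.

By induction, $L_k=(L_{k+1})_{\leq k}$ and $R_k=(R_{k+1})_{\leq k}$. The unions over all $k$ therefore satisfy \eqref{eq:recursion} and (1). Property (2) holds for each $L_k$ and $R_k$, with $C_{\leq k}$ and $T_{\leq k}$ in place of $C$ and $T$, by another induction. By (1) and (2), the image of a module over a set is the disjoint union of its values. This proves (3) for $n=0$, and the general case follows from \eqref{eq:recursion}.
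\end{proof}

\begin{remark}\label{rem:formal}
We will use the following consequences of (1) and (2), for both variances. There is a projection $p\colon\int_CG\rt C$, and $\int_{C'}u^*G=C'\times_C\int_CG$ for any $u\colon C'\rt C$. In particular, the fibre of $p$ over $c$ is $G(c)$. We also have $\int_C(G\times\ul{T})=(\int_CG)\times T$. Hence a map of modules $G\rt\ul{T}$ induces a functor $\int_CG\rt T$, and for any $T'\rt T$ we have
\begin{equation}\label{eq:basechange}
\big(\Gr_CG\big)\times_TT'=\Gr_C\big(G\times_{\ul{T}}\ul{T}'\big).
\end{equation}
Taking for $T$ a set shows that $\int_C$ preserves coproducts of modules.
\end{remark}

\begin{remark}
An arrow of $\int_CG$ is an arrow $f$ of the base followed by a fibrewise arrow $fx\rt y$. Formula \eqref{eq:recursion} repeats this one dimension higher, with the opposite variance. It is the strict counterpart of the successive reflections by which \cite{nui21} turns a Segal copresheaf into a cocartesian fibration. We will not need a formal comparison.
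\end{remark}

\begin{example}\label{ex:onecat}
If $I$ is a $1$-category and $F$ is a right $I$-module, then
$$
\big(\Gr^IF\big)\big((j,\eta),(k,\zeta)\big)=\coprod_{h\colon j\to k}F(j)(\eta,\zeta h).
$$
When the values of $F$ are $1$-categories, this is the classical Grothendieck construction. A simplicial $\omega$-category $Y_\bullet$ is a right module over the simplex category $\Del$, so that $\int^{\Del}Y_\bullet$ is defined.
\end{example}

\subsection{Slices and lax initial objects}
\begin{definition}
For an object $c$ of $C$, put $c\un C=\int_CC(c,-)$ and $C/c=\int^CC(-,c)$. For a functor $u\colon A\rt C$, put
$$
c\un u=A\times_C c\un C=\Gr_AC(c,u-),\qquad u/c=A\times_CC/c.
$$
We write $c\un A$ and $A/c$ when $u$ is understood.
\end{definition}

For $1$-categories these are the usual slices, and slices of functors between $n$-categories are $n$-categories. By \eqref{eq:recursion}, we have
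\begin{equation}\label{eq:slicehom}
(c\un u)\big((a,x),(b,y)\big)=A(a,b)\times_{C(c,ub)}\big(C(c,ub)/y\big),
\end{equation}
where $A(a,b)\rt C(c,ub)$ sends $f$ to $u(f)\circ x$. There is a dual formula for $u/c$.

\begin{definition}
Every object of an $\omega$-category $A$ is called \emph{$(-1)$-initial} and \emph{$(-1)$-terminal}. For $k\geq0$, an object $z$ is \emph{$k$-initial} if each $A(z,a)$ has a $(k-1)$-terminal object, and \emph{$k$-terminal} if each $A(a,z)$ has a $(k-1)$-initial object. It is \emph{lax initial} (resp.\ \emph{lax terminal}) if this holds for all $k$.
\end{definition}

In a $1$-category, the lax initial objects are the initial objects. In a $2$-category, $z$ is lax initial precisely if each category $A(z,a)$ has a terminal object. By induction on $k$, a pair of lax initial objects is lax initial in the product.

\begin{lemma}\label{lem:sliceinitial}
The object $(c,1_c)$ is lax initial in $c\un C$ and lax terminal in $C/c$.
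\end{lemma}
\begin{proof}
Formula \eqref{eq:slicehom} and its dual give
\begin{equation}\label{eq:unithom}
\begin{aligned}
(c\un C)\big((c,1_c),(b,y)\big)&=C(c,b)/y,\\
(C/c)\big((a,x),(c,1_c)\big)&=x\un C(a,c).
\end{aligned}
\end{equation}
Both assertions follow by simultaneous induction on $k$.
\end{proof}

\subsection{Transport to a fibre}
Let $F$ be a right and $G$ a left $C$-module. A \emph{pairing} with values in an $\omega$-category $T$ is a family of functors $\pair{-}{-}\colon F(c)\times G(c)\rt T$ such that $\pair{\eta f}{x}=\pair{\eta}{fx}$ as functors on $F(d)\times C(c,d)\times G(c)$. Let $\PP$ be the category of quadruples $(C,F,G,T)$ equipped with a pairing. It has finite products, computed componentwise.

\begin{lemma}\label{lem:pairing}
Every pairing induces a functor
$$
\Pi\colon\Gr^CF\times_C\Gr_CG\rt T,\qquad (c,\xi,x)\longmapsto\pair{\xi}{x},
$$
naturally on $\PP$. On the hom from $(c,\xi,x)$ to $(d,\eta,y)$, it is the functor $\Pi$ associated to the pairing of $C(c,d)$-modules
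\begin{equation}\label{eq:derivedpairing}
\begin{aligned}
G_{x,y}(f)\times F_{\xi,\eta}(f)&\rt T\big(\pair{\xi}{x},\pair{\eta}{y}\big),\\
(\phi,\psi)&\longmapsto\pair{\phi}{\psi}'=\pair{\eta}{\phi}\circ\pair{\psi}{x}.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{eq:derivedpairing} defines a pairing, since for a cell $\alpha$ of a hom of $C(c,d)$ we have
$$
\pair{\phi\circ\alpha x}{\psi}'=\pair{\eta}{\phi}\circ\pair{\eta}{\alpha x}\circ\pair{\psi}{x}=\pair{\eta}{\phi}\circ\pair{\eta\alpha}{x}\circ\pair{\psi}{x}=\pair{\phi}{\eta\alpha\circ\psi}'.
$$
It sends identities to identities. It is also compatible with the compositions of Construction \ref{con:homs}. Indeed, for $\phi'\in G_{y,z}(g)$ and $\psi'\in F_{\eta,\zeta}(g)$,
\begin{align*}
\pair{\phi'\circ g\phi}{\psi'f\circ\psi}'
&=\pair{\zeta}{\phi'}\circ\pair{\zeta g}{\phi}\circ\pair{\psi'}{fx}\circ\pair{\psi}{x}\\
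&=\pair{\zeta}{\phi'}\circ\pair{\psi'}{y}\circ\pair{\eta}{\phi}\circ\pair{\psi}{x}\\
&=\pair{\phi'}{\psi'}'\circ\pair{\phi}{\psi}'.
\end{align*}
The first equality uses the pairing condition, and the second uses that $\pair{-}{-}$ is a functor of two variables. The pairings \eqref{eq:derivedpairing} are thus the hom-objects of a $\PP$-enriched category with objects $(c,\xi,x)$.

We now define $\Pi$ on cells of dimension at most $k$ by induction, as a natural transformation between product-preserving functors $\PP\rt\Cat_k$. For $k=0$ it is given by the formula on objects. Applying the transformation for $k$ to the hom-objects of the above enriched category gives the transformation for $k+1$. These are compatible, and their union is the desired functor.
\end{proof}

\begin{definition}
The action $F(b)\times C(c,b)\rt F(c)$ is a pairing of $F$ with $C(c,-)$. We call the resulting functor
$$
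r\colon c\un\Gr^CF=\Gr^CF\times_Cc\un C\rt F(c)
$$
the \emph{transport} to $c$. It is natural in $F$. Dually, a left module $G$ has a transport functor $r'\colon(\int_CG)/c\rt G(c)$.
\end{definition}

\begin{proposition}\label{prop:transport}
For every object $\xi\in F(c)$, the slice $\xi\un r$ has a lax initial object, namely $\big((c,\xi,1_c),1_\xi\big)$. Dually, every slice $r'/x$ has a lax terminal object.
\end{proposition}
\begin{proof}
We show by induction on $k$ that the indicated object is $k$-initial, simultaneously with the dual assertion. There is nothing to prove for $k=-1$.

Consider an object of $\xi\un r$, given by $\eta\in F(b)$, $y\colon c\rt b$ and $\theta\colon\xi\rt\eta y$. Put $D=C(c,b)$ and let $M=F_{\xi,\eta}$. This is a left $D$-module, and $\theta$ is an object of $M(y)$. By \eqref{eq:recursion} and \eqref{eq:unithom},
$$
\big(c\un\Gr^CF\big)\big((c,\xi,1_c),(b,\eta,y)\big)=\big(\Gr_DM\big)\times_DD/y=\big(\Gr_DM\big)/y.
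$$
On this hom, $r$ is induced by the pairing \eqref{eq:derivedpairing}, which reads
$$
D(f,y)\times M(f)\rt M(y),\qquad(\phi,\psi)\longmapsto\eta\phi\circ\psi.
$$
This is the action of $D$ on $M$. In other words, $r$ acts on this hom as the transport $r'\colon(\int_DM)/y\rt M(y)$. Formula \eqref{eq:slicehom} now gives
$$
(\xi\un r)\Big(\big((c,\xi,1_c),1_\xi\big),\big((b,\eta,y),\theta\big)\Big)=r'/\theta,
$$
which has a $(k-1)$-terminal object by the inductive hypothesis. The dual assertion is proven by exchanging left and right.
\end{proof}

\section{Lowering the dimension}\label{sec:reduction}
We now introduce fundamental localizers and prove Theorem \ref{intro:B}.

\subsection{Nerves}
For an $\omega$-category $C$, let $C_\bullet$ be the simplicial $\omega$-category
$$
C_m=\coprod_{c_0,\dots,c_m}C(c_{m-1},c_m)\times\dots\times C(c_0,c_1).
$$
If $C$ is an $n$-category with $n\geq1$, then each $C_m$ is an $(n-1)$-category.

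\begin{notation}
The \emph{$n$-fold nerve} $N_nC$ is the $n$-fold simplicial set defined as follows: $N_0C$ is the set of objects, and $N_nC(m,-)=N_{n-1}(C_m)$. It only depends on $C_{\leq n}$. We write $\Phi_nC$ for its category of elements, so that
\begin{equation}\label{eq:Phi}
\Phi_nC=\Gr^{\Del}\Phi_{n-1}(C_\bullet).
\end{equation}
The \emph{realization} of an $n$-category is the simplicial set $|C|=\diag N_nC$. It does not change if $n$ is increased. For an $\omega$-category we put $|C|=\bigcup_n|C_{\leq n}|$. A functor $u$ is a \emph{Thomason equivalence} if $|u|$ is a weak homotopy equivalence.
\end{notation}

Realization preserves finite products, coproducts and filtered colimits, and satisfies $|C|=\diag|C_\bullet|$. Recall that the nerve of the category of elements of a multisimplicial set is naturally weakly equivalent to its diagonal. Thus, for finite $n$, an $n$-functor $u$ is a Thomason equivalence if and only if $\Phi_nu$ is one. Using the Street nerve instead of $N_n$ yields the same class of functors (see \cite{am22} and Remark \ref{rem:street}).

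\subsection{Fundamental localizers}
Let $1\leq n\leq\omega$ and let $W$ be a class of functors between $n$-categories. An $n$-category $A$ is \emph{aspherical} if $A\rt\ast$ belongs to $W$. A functor $A\rt B$ is \emph{coaspherical} if $b\un A$ is aspherical for every object $b$ of $B$.

\begin{definition}\label{def:localizer}
We say that $W$ is a \emph{weak fundamental localizer} of $\Cat_n$ if the following hold:
\begin{enumerate}[label=(L\arabic*)]
\item $W$ is \emph{weakly saturated}: it contains the identities, has the $2$-out-of-$3$ property, and contains $i$ whenever $qi$ is an identity and $iq\in W$.
\item Every $n$-category with a lax initial object is aspherical.
\item Every coaspherical functor belongs to $W$.
\end{enumerate}
It is a \emph{fundamental localizer} if it satisfies (L1), (L2) and the following condition:
\begin{enumerate}[label=(L\arabic*),start=4]
\item Let $u\colon A\rt B$ be a functor over $C$. If $c\un A\rt c\un B$ belongs to $W$ for every object $c$ of $C$, then $u\in W$.
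\end{enumerate}
\end{definition}

Taking $C=B$ and using Lemma \ref{lem:sliceinitial}, one sees that a fundamental localizer satisfies (L3). If $W$ is a (weak) fundamental localizer of $\Cat_n$ and $1\leq k\leq n$, then $W\cap\Cat_k$ is one of $\Cat_k$.

\begin{remark}
For $n=1$ these are Grothendieck's definitions \cite{mal05}, written for opposite categories. In higher dimensions, the slices and quasi-initial objects of Ara and Maltsiniotis \cite{am18,am20,am23} differ from ours by a choice of orientation of the cells. Corollary \ref{cor:properties} shows that, for finite $n$ and for continuous localizers when $n=\omega$, reorienting the axioms does not change the classes they define.
\end{remark}

\begin{theorem}[{Cisinski \cite[\S6.1]{cis06}; see also \cite{cis04}}]\label{thm:cisinski}
Every weak fundamental localizer of $\Cat_1$ contains all functors whose nerve is a weak homotopy equivalence.
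\end{theorem}

These functors themselves form a fundamental localizer, by the relative form of Quillen's Theorem A.

\subsection{Coaspherical functors}
For the rest of this section, fix $1\leq n<\omega$ and a weak fundamental localizer $W$ of $\Cat_n$. All bases and all values of modules are assumed to be $n$-categories.

\begin{lemma}\label{lem:basic}
The following assertions hold:
\begin{enumerate}
\item For every right module $F$, the transport $r\colon c\un\int^CF\rt F(c)$ is coaspherical.
\item If $S$ has a lax initial object, then $(C/c)\times S$ is aspherical.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Proposition \ref{prop:transport} and (L2).

For (2), consider first the functor $z\colon\ast\rt C/c$ selecting $(c,1_c)$. By \eqref{eq:unithom}, its slice at $(a,x)$ is $x\un C(a,c)$, which is aspherical. Hence $z\in W$ and $C/c$ is aspherical. Next, for any $A$ the slices of the projection $A\times S\rt A$ are the products $(a\un A)\times S$. These have lax initial objects, so the projection belongs to $W$. Now take $A=C/c$.
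\end{proof}

\begin{lemma}\label{lem:integrate}
Let $I$ be a $1$-category and let $\alpha\colon F\rt F'$ be a map of right $I$-modules such that each $F(i)\rt F'(i)$ is coaspherical. Then $\int^IF\rt\int^IF'$ is coaspherical.
\end{lemma}
\begin{proof}
Write $E=\int^IF$ and $E'=\int^IF'$, and fix an object $e=(i,\xi)$ of $E'$. Let $J=i\un I$. We use the same symbols for the restrictions of $F$ and $F'$ to $J$. The functors $F'(j)\rt F'(i)$ associated to the objects $f\colon i\rt j$ of $J$ induce a functor
$$
\rho\colon\Gr^JF'\rt F'(i),\qquad(f,\eta)\longmapsto\eta f.
$$
We claim that $\xi\un\rho\cong e\un E'$ over $E'$.

By Example \ref{ex:onecat}, the $\omega$-category $F'(i)(\xi,\eta f)$ is the summand of $E'(e,(j,\eta))$ indexed by $f$. By the formula for composition in $E'$, the inclusions of these summands define a morphism
$$
\big(\Gr^JF',\ F'(i)(\xi,\rho-)\big)\rt\big(E',\ E'(e,-)\big)
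$$
in $\LL$, and hence a functor $\xi\un\rho\rt e\un E'$ over $E'$. It is bijective on objects. Consider objects $(f\colon i\to j,\eta,\theta)$ and $(g\colon i\to k,\zeta,\theta')$. By \eqref{eq:slicehom}, the hom between their images is
$$
\Big(\coprod_{h\colon j\to k}F'(j)(\eta,\zeta h)\Big)\times_{E'(e,(k,\zeta))}\Big(E'\big(e,(k,\zeta)\big)/\theta'\Big).
$$
The slice over $\theta'$ only involves the summand indexed by $g$, so only those $h$ with $hf=g$ contribute. What remains is the corresponding hom of $\xi\un\rho$. This proves the claim.

Pulling back along $E\rt E'$ and using \eqref{eq:basechange}, we obtain
$$
e\un E\cong\Gr^JH,\qquad\text{where}\quad H(f\colon i\to j)=F(j)\times_{F'(i)}\xi\un F'(i).
$$
The object $1_i$ is initial in $J$, so $1_i\un J\cong J$. Transport to $1_i$ is therefore a functor $\int^JH\rt H(1_i)$, which belongs to $W$ by Lemma \ref{lem:basic}(1). Finally, $H(1_i)=\xi\un\alpha_i$ is aspherical by assumption.
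\end{proof}

\subsection{Proof of Theorem \ref{intro:B}}
\begin{construction}\label{con:span}
For an $\omega$-category $C$ and an object $c$, put
$$
P_m(c)=\coprod_{c_0,\dots,c_m}C(c_{m-1},c_m)\times\dots\times C(c_0,c_1)\times C(c,c_0).
$$
This is the part of $C_{m+1}$ with first vertex $c$, and we make it simplicial in $m$ using the functor $[m]\mapsto[0]\star[m]$. Forgetting the last factor gives a simplicial map $P_\bullet(c)\rt C_\bullet$. In the language of \cite{nui21}, this is the Segal copresheaf corepresented by $c$. Inserting the identity of $c$ provides an extra degeneracy, so that $\diag|P_\bullet(c)|$ is contractible.

Precomposition makes $P_\bullet$ a simplicial object in right $C$-modules. We unstraighten it degreewise and write $X_m=\int^CP_m$. The projections $X_m\rt C$ and the functors $X_m\rt C_m$ induced by $P_m\rt\ul{C_m}$ are compatible with the simplicial structure. They give a span, natural in $C$,
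\begin{equation}\label{eq:span}
C\overset{q}{\lt}\Gr^{\Del}X_\bullet\overset{q'}{\rt}\Gr^{\Del}C_\bullet.
\end{equation}
\end{construction}

\begin{theorem}\label{thm:reduction}
For each $0\leq k\leq n$ there is a zigzag of natural transformations between the inclusion $\Cat_k\rt\Cat_n$ and the functor $\Phi_k\colon\Cat_k\rt\Cat_n$. The zigzag does not depend on $W$, and all of its components are coaspherical.
\end{theorem}
\begin{proof}
We proceed by induction on $k$. For $k=0$ the two functors coincide. Let $k\geq1$ and let $Y_\bullet$ be a simplicial $(k-1)$-category. By the inductive hypothesis and Lemma \ref{lem:integrate}, there is a natural zigzag of coaspherical functors
\begin{equation}\label{eq:zigzag}
\Gr^{\Del}Y_\bullet\ \leftrightsquigarrow\ \Gr^{\Del}\Phi_{k-1}(Y_\bullet).
\end{equation}
Now let $C$ be a $k$-category. For $Y_\bullet=C_\bullet$, the right-hand side is $\Phi_kC$ by \eqref{eq:Phi}. It therefore suffices to show that both legs of \eqref{eq:span} are coaspherical.

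\subsubsection*{The right leg}
By Lemma \ref{lem:integrate}, it is enough to treat each $X_m\rt C_m$. Let $\gamma$ be an object in the summand of $C_m$ indexed by $c_0,\dots,c_m$. The functor $\gamma\un C_m\rt C_m$ takes values in this summand, over which $P_m$ is the product of $C(-,c_0)$ with a constant module. Hence \eqref{eq:basechange} gives
$$
\gamma\un X_m\cong\Gr^C\big(C(-,c_0)\times\ul{\gamma\un C_m}\big)\cong(C/c_0)\times(\gamma\un C_m).
$$
This is aspherical by Lemmas \ref{lem:sliceinitial} and \ref{lem:basic}(2).

\subsubsection*{The left leg}
Let $c$ be an object of $C$. By \eqref{eq:basechange}, we have $c\un q=\int^{\Del}(c\un X_\bullet)$. The transport functors $c\un X_m\rt P_m(c)$ are natural in $m$, and they are coaspherical by Lemma \ref{lem:basic}(1). Lemma \ref{lem:integrate} then shows that
$$
c\un q\rt\Gr^{\Del}P_\bullet(c)
$$
belongs to $W$. Since $P_\bullet(c)$ is a simplicial $(k-1)$-category, the zigzag \eqref{eq:zigzag} connects the target to $\int^{\Del}\Phi_{k-1}(P_\bullet(c))$ by maps in $W$. The latter is the category of elements of a $k$-fold simplicial set with diagonal $\diag|P_\bullet(c)|$. It is thus a $1$-category with contractible nerve. It is aspherical by Theorem \ref{thm:cisinski}, applied to $W\cap\Cat_1$, and so $c\un q$ is aspherical as well.
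\end{proof}

\begin{corollary}\label{cor:determined}
An $n$-functor $u$ belongs to $W$ if and only if $\Phi_nu$ belongs to $W\cap\Cat_1$. In particular, $W$ contains all Thomason equivalences between $n$-categories.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{thm:reduction}, (L3) and the $2$-out-of-$3$ property. The second then follows from Theorem \ref{thm:cisinski}.
\end{proof}

\section{Segal copresheaves and homotopy colimits}\label{sec:hocolim}
It remains to show that localizers of $\Cat_1$ extend to higher dimensions. For this we need to know the homotopy type of a slice. We will prove, more generally, that the unstraightening of a module has the same homotopy type as its Segal copresheaf.

\subsection{Bar constructions}
Since realization preserves products, the simplicial sets $|C(c,d)|$ are the homs of a simplicial category. For a right module $F$ and a left module $G$ over it, with values in simplicial sets, let $B(F,C,G)$ be the diagonal of
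$$
[m]\longmapsto\coprod_{c_0,\dots,c_m}F(c_m)\times|C(c_{m-1},c_m)|\times\dots\times|C(c_0,c_1)|\times G(c_0).
$$
When a module with values in $\Cat_\omega$ appears as an argument of $B$, we tacitly take the realization of its values. Thus $B(\ast,C,\ast)=|C|$, and $B(\ast,C,G)$ is the realization of the Segal copresheaf associated to $G$. We use the following standard facts (see e.g.\ \cite{rie14}).
\begin{enumerate}[label=(B\arabic*)]
\item In each of the variables $F$ and $G$, the functor $B$ preserves objectwise weak equivalences and objectwise $k$-connected maps.
\item The maps $B(F,C,C(c,-))\rt F(c)$ and $B(C(-,c),C,G)\rt G(c)$ are weak equivalences.
\item Bar constructions in different variables commute with each other and with diagonals of simplicial objects.
\end{enumerate}

\begin{lemma}\label{lem:contractible}
Let $z$ be an object of $A$. If each $|A(z,a)|$ is $(k-1)$-connected, then $|A|$ is $k$-connected. In particular, if $A$ has a lax initial object, then $|A|$ is contractible.
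\end{lemma}
\begin{proof}
By (B1), the map $B(\ast,A,A(z,-))\rt|A|$ is $k$-connected, and by (B2) its domain is contractible. This proves the first assertion, and its dual is proven in the same way. By induction on $k$, an $\omega$-category with a $k$-initial or $k$-terminal object therefore has a $k$-connected realization.
\end{proof}

\subsection{The homotopy type of an unstraightening}
\begin{proposition}\label{prop:invariance}
Let $G_\bullet\rt G'_\bullet$ be a map of simplicial objects in left $C$-modules. If $\diag|G_\bullet(c)|\rt\diag|G'_\bullet(c)|$ is a weak equivalence for every object $c$, then so is
$$
\diag\big|\Gr_CG_\bullet\big|\rt\diag\big|\Gr_CG'_\bullet\big|.
$$
The same holds for right modules.
\end{proposition}
\begin{proof}
By Remark \ref{rem:formal}, $\int_CG$ is the union of the unstraightenings of $G$ over the $C_{\leq n}$. We may therefore assume that $C$ is an $n$-category with $n$ finite; the values of the modules remain arbitrary. We prove both variances by induction on $n$. For $n=0$, unstraightening is a coproduct and the claim is clear. For $n\geq1$ we treat left modules, the other case being dual.

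Let $G$ be a single left module, with projection $p\colon E=\int_CG\rt C$. Consider the left $C$-module in simplicial sets
$$
L_G(c)=B\big(C(p-,c),E,\ast\big).
$$
Each $B(\ast,C,C(pe,-))$ is contractible by (B2). Using (B3) and (B1), we obtain a weak equivalence $B(\ast,C,L_G)\rt|E|$, natural in $G$. By (B1) and (B3) again, it then suffices to construct, for each fixed object $c$, a zigzag of weak equivalences between $L_G(c)$ and $|G(c)|$ that is natural in $G$.

Let $\iota\colon G(c)\rt E$ be the inclusion of the fibre and consider the right $E$-module
$$
M(e)=B\big(\ast,G(c),E(e,\iota-)\big).
$$
Since $p\iota$ is constant at $c$, the functor $p$ induces a map of right $E$-modules $M\rt|C(p-,c)|$. The zigzag we want is
$$
|G(c)|\lt B(M,E,\ast)\rt L_G(c).
$$
The left map is a weak equivalence by (B3) and (B1), because $B(E(-,\iota y),E,\ast)$ is contractible for every object $y$ of $G(c)$.

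For the right map, it is enough to show that $M(e)\rt|C(b,c)|$ is a weak equivalence for every object $e=(b,x)$ of $E$. Consider the simplicial right $C(b,c)$-module
$$
Q_m(f)=\coprod_{y_0,\dots,y_m}G(c)(y_{m-1},y_m)\times\dots\times G(c)(y_0,y_1)\times G(c)(fx,y_0).
$$
By \eqref{eq:recursion}, we have $E(e,\iota y)=\int^{C(b,c)}G_{x,y}$. By \eqref{eq:composition}, the action of $G(c)$ on these $\omega$-categories is induced by its action on the modules $G_{x,y}$ by postcomposition. Remark \ref{rem:formal} therefore identifies $M(e)\rt|C(b,c)|$ with
$$
\diag\big|\Gr^{C(b,c)}Q_\bullet\big|\rt\big|\Gr^{C(b,c)}\ul{\ast}\big|.
$$
Each $\diag|Q_\bullet(f)|=B\big(\ast,G(c),G(c)(fx,-)\big)$ is contractible by (B2). As $C(b,c)$ is an $(n-1)$-category, the inductive hypothesis for right modules shows that this map is a weak equivalence.
\end{proof}

The slices $c\un C$ form a right $C$-module, by unstraightening the precomposition maps between the modules $C(c,-)$.

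\begin{theorem}\label{thm:hocolim}
There are weak equivalences, natural in $(C,G)\in\LL$,
$$
\big|\Gr_CG\big|\lt B\big((-)\un C,\,C,\,G\big)\rt B(\ast,C,G).
$$
For any map of modules $G\rt\ul{T}$, they commute with the induced maps to $|T|$. The dual statement holds for right modules.
\end{theorem}
\begin{proof}
The right map is a weak equivalence by (B1), since slices are contractible by Lemmas \ref{lem:sliceinitial} and \ref{lem:contractible}. For the left map, consider the bar resolution $R_\bullet\rt G$, where
$$
R_m(c)=\coprod_{c_0,\dots,c_m}C(c_m,c)\times C(c_{m-1},c_m)\times\dots\times C(c_0,c_1)\times G(c_0).
$$
By (B2), it satisfies the hypothesis of Proposition \ref{prop:invariance}. Hence $\diag|\int_CR_\bullet|\rt|\int_CG|$ is a weak equivalence. By Remark \ref{rem:formal}, $\int_CR_m$ is obtained by replacing the factor $C(c_m,c)$ with $c_m\un C$. The domain is therefore $B((-)\un C,C,G)$. Given $G\rt\ul{T}$, both induced maps from the middle term to $|T|$ are given by projecting to $|G(c_0)|$ and then mapping to $|T|$.
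\end{proof}

\section{The classification of fundamental localizers}\label{sec:classification}
We now combine the two previous sections to prove Theorems \ref{intro:A} and \ref{intro:C}.

\subsection{Extending a localizer}
Let $V$ be a fundamental localizer of $\Cat_1$. Call a map of simplicial sets a \emph{$V$-equivalence} if the induced functor between categories of simplices belongs to $V$. By Theorem \ref{thm:cisinski}, weak homotopy equivalences are $V$-equivalences, and a functor belongs to $V$ if and only if its nerve is a $V$-equivalence.

We recall that $V$-equivalences are closed under homotopy colimits. Indeed, let $F\rt F'$ be a map of right modules over a $1$-category $I$, with values in $\Cat_1$, which is objectwise in $V$. By Lemma \ref{lem:basic}(1), each $i\un\int^IF\rt i\un\int^IF'$ belongs to $V$. Hence so does $\int^IF\rt\int^IF'$, by (L4). This map models the homotopy colimit by Theorem \ref{thm:hocolim}.

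In particular, $V$-equivalences are closed under coproducts, filtered colimits and diagonals of bisimplicial maps. They are then also closed under products with a fixed simplicial set. Consequently, $B(F,C,G)$ sends objectwise $V$-equivalences in either variable to $V$-equivalences.

\begin{proposition}\label{prop:extension}
For $1\leq n\leq\omega$, let $V_n$ be the class of $n$-functors $u$ such that $|u|$ is a $V$-equivalence. Then $V_n$ is a continuous fundamental localizer of $\Cat_n$, and $V_n\cap\Cat_1=V$.
\end{proposition}
\begin{proof}
Being the preimage of $V$ under a functor, $V_n$ is weakly saturated. It satisfies (L2) by Lemma \ref{lem:contractible}. Continuity and the equality $V_n\cap\Cat_1=V$ follow from the preceding discussion.

For (L4), associate to each $p\colon A\rt C$ the right $C$-module
$$
R_A(c)=B\big(\ast,A,C(c,p-)\big).
$$
Each $B(C(-,pa),C,\ast)$ is contractible, so there is a weak equivalence $B(R_A,C,\ast)\rt|A|$. Moreover, for each fixed $c$, Theorem \ref{thm:hocolim} connects $R_A(c)$ to $|c\un A|$ by weak equivalences. All of this is natural in $A$ over $C$.

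Now let $u\colon A\rt A'$ be a functor over $C$ such that each $c\un A\rt c\un A'$ belongs to $V_n$. Then $R_A\rt R_{A'}$ is an objectwise $V$-equivalence. Hence $B(R_A,C,\ast)\rt B(R_{A'},C,\ast)$ is a $V$-equivalence, and so is $|u|$.
\end{proof}

\subsection{Finite dimensions}
\begin{theorem}\label{thm:finite}
Let $1\leq n<\omega$.
\begin{enumerate}
\item The Thomason equivalences form a fundamental localizer of $\Cat_n$, which is contained in every weak fundamental localizer.
\item The assignments $W\mapsto W\cap\Cat_1$ and $V\mapsto V_n$ are mutually inverse bijections between the fundamental localizers of $\Cat_n$ and those of $\Cat_1$. The inclusion induces an equivalence of Dwyer--Kan localizations
$$
\Cat_1[V^{-1}]\simeq\Cat_n[V_n^{-1}].
$$
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), apply Proposition \ref{prop:extension} to the class of weak homotopy equivalences and use Corollary \ref{cor:determined}.

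For (2), restriction to $\Cat_1$ is injective by Corollary \ref{cor:determined}, and $V\mapsto V_n$ is a section of it by Proposition \ref{prop:extension}. It remains to compare the localizations. Both the inclusion $\Cat_1\rt\Cat_n$ and $\Phi_n$ preserve the given classes of maps. Their composite on $\Cat_n$ is connected to the identity by the zigzag of Theorem \ref{thm:reduction}. For a $1$-category $C$, we have $\Phi_nC=\Phi_1C\times\Del^{\times(n-1)}$. The projection to $\Phi_1C$, followed by the last vertex functor, is a natural weak homotopy equivalence $\Phi_nC\rt C$ in $\Cat_1$. The two functors therefore induce inverse equivalences.
\end{proof}

\subsection{Infinite dimension}
The length of the zigzag in Theorem \ref{thm:reduction} grows with $n$. Now that Thomason equivalences are known to lie in every localizer, we can replace it by a span that is uniform in $n$.

\begin{construction}
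For $\vec m=(m_1,\dots,m_n)$, define an $n$-category $[\vec m]$ by induction, starting from $\ast$ when $n=0$. Its objects are $0,\dots,m_1$. The hom from $i$ to $j$ is $[m_2,\dots,m_n]^{\times(j-i)}$ if $i\leq j$ and is empty otherwise, and composition is given by concatenation. Then $N_nC(\vec m)$ is the set of functors $\sigma\colon[\vec m]\rt C$. By Lemma \ref{lem:contractible} and induction on $n$, each $[\vec m]$ has a contractible realization.

The assignment $(\vec m,\sigma)\mapsto[\vec m]$ is a left module $S$ over the $1$-category $\Phi_nC$, and the functors $\sigma$ define a map $S\rt\ul{C_{\leq n}}$. For $n\geq1$ we put $K_nC=\int_{\Phi_nC}S$ and obtain a span of $n$-categories
\begin{equation}\label{eq:uniform}
C_{\leq n}\lt K_nC\rt\Phi_nC.
\end{equation}
Since $[\vec m,0]=[\vec m]$, appending a zero maps this span to the one for $n+1$. We denote the colimit over $n$ by
\begin{equation}\label{eq:colimitspan}
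C\lt KC\rt\Phi C.
\end{equation}
This span is natural in $C$, and $\Phi C$ is a $1$-category.
\end{construction}

\begin{lemma}\label{lem:uniform}
Both legs of \eqref{eq:uniform} are Thomason equivalences.
\end{lemma}
\begin{proof}
For the right leg, apply Proposition \ref{prop:invariance} to $S\rt\ul{\ast}$. By Theorem \ref{thm:hocolim}, the left leg can be identified with the second map in
$$
\hocolim_{(\vec m,\sigma)\in\Phi_nC}\ \Delta^{m_1}\times\dots\times\Delta^{m_n}\rt\hocolim_{(\vec m,\sigma)\in\Phi_nC}\ \big|[\vec m]\big|\rt|C_{\leq n}|.
$$
The first map is induced by the tautological elements of $N_n[\vec m](\vec m)$. It is a weak equivalence because all terms in both diagrams are contractible. The composite is a weak equivalence because the presheaf $N_nC$ is the homotopy colimit of the representable presheaves mapping to it.
\end{proof}

\begin{theorem}\label{thm:omega}
The Thomason equivalences form a continuous fundamental localizer of $\Cat_\omega$, which is contained in every continuous weak fundamental localizer. The assignments $W\mapsto W\cap\Cat_1$ and $V\mapsto V_\omega$ are mutually inverse bijections between the continuous fundamental localizers of $\Cat_\omega$ and the fundamental localizers of $\Cat_1$. Furthermore, the inclusion induces an equivalence $\Cat_1[V^{-1}]\simeq\Cat_\omega[V_\omega^{-1}]$.
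\end{theorem}
\begin{proof}
Let $W$ be a continuous weak fundamental localizer. By Lemma \ref{lem:uniform} and Corollary \ref{cor:determined}, applied to $W\cap\Cat_n$, the legs of \eqref{eq:uniform} belong to $W$. By continuity, so do the legs of \eqref{eq:colimitspan}. Consequently,
\begin{equation}\label{eq:criterion}
u\in W\quad\Longleftrightarrow\quad\Phi u\in W\cap\Cat_1.
\end{equation}
By Proposition \ref{prop:extension}, this applies in particular to the class of Thomason equivalences. So if $u$ is a Thomason equivalence, then so is $\Phi u$, and $u\in W$ by Theorem \ref{thm:cisinski}.

The bijection follows from \eqref{eq:criterion} and Proposition \ref{prop:extension}. The equivalence of localizations follows as in Theorem \ref{thm:finite}. Here one uses the span \eqref{eq:colimitspan} and, for a $1$-category $C$, the colimit $\Phi C\rt C$ of the weak homotopy equivalences $\Phi_nC\rt C$.
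\end{proof}

\begin{remark}\label{rem:street}
The proof of \eqref{eq:criterion} only uses that $W$ has the $2$-out-of-$3$ property, is closed under filtered colimits, and contains the Thomason equivalences between finite-dimensional categories. The functors inducing a weak equivalence on Street nerves satisfy these conditions, since in finite dimensions they coincide with our Thomason equivalences \cite{am22}. The two classes therefore also coincide for $n=\omega$.
\end{remark}

\subsection{Consequences}
We close by recording some properties that are not visible in the axioms.

\begin{corollary}\label{cor:properties}
Let $W$ be a fundamental localizer of $\Cat_n$, assumed to be continuous if $n=\omega$.
\begin{enumerate}
\item $W$ is invariant under reversing the cells in any set of dimensions. In particular, conjugating the axioms of Definition \ref{def:localizer} by such a duality yields the same classes.
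\item $W$ is closed under finite products, coproducts and filtered colimits.
\item A functor that is bijective on objects and belongs to $W$ on all homs belongs to $W$.
\item A map of left or right modules over an $n$-category that is objectwise in $W$ induces a map in $W$ between the unstraightenings.
\end{enumerate}
\end{corollary}
\begin{proof}
Reversing the $k$-cells of $C$ reverses the $k$-th simplicial direction of its multisimplicial nerve. This changes the categories $\Phi_nC$ and $\Phi C$ only by a natural isomorphism. Part (1) thus follows from Corollary \ref{cor:determined} and \eqref{eq:criterion}.

For the other parts, write $W=V_n$ using Theorem \ref{thm:finite} or Theorem \ref{thm:omega}. They then follow from the closure properties of $V$-equivalences. For (3) one uses that $|C|=\diag|C_\bullet|$, and for (4) one uses Theorem \ref{thm:hocolim}.
\end{proof}

\end{document}
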